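\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The type II Yamabe invariant and convex boundary]{The Type II Yamabe Invariant of Compact Manifolds with a Ricci Curvature Lower Bound and Convex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a compact manifold with $Ric\geq0$ whose boundary $\Sigma$ has principal curvatures at least $1$. X.~Wang conjectured that its type II Yamabe invariant satisfies $Q\geq2(n-1)|\Sigma|^{1/(n-1)}$. We show that this fails in every dimension $n\geq3$, whatever positive constant replaces $2(n-1)$. We prove instead that $Q\geq c_n|\Sigma|$, and that the exponent $1$ is optimal. The proof rests on an area bound for convex boundaries that needs no noncollapsing assumption. We also show that for $n\geq10$ the underlying Liouville conjecture fails for every value of its parameters, and that $10$ is the least such dimension.
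\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq3$, be a compact connected Riemannian manifold with nonempty boundary $\Sigma$. We write $R$ for the scalar curvature, $\nu$ for the outer normal, and $\Pi$ and $H$ for the second fundamental form and mean curvature of $\Sigma$. Set
\[
E_g(u)=\int_M\Big(\frac{4(n-1)}{n-2}|\nabla u|^2+Ru^2\Big)+2\int_\Sigma Hu^2.
\]
The type II Yamabe invariant is the conformal invariant
\[
Q(M,\Sigma,[g])=\inf_u\frac{E_g(u)}{\|u\|^2_{L^{2(n-1)/(n-2)}(\Sigma)}}.
\]
Escobar \cite{E1} showed that it never exceeds its value $2(n-1)\omega_{n-1}^{1/(n-1)}$ on the Euclidean ball, where $\omega_{n-1}=|\mathbb S^{n-1}|$. Lower bounds are harder to obtain. For conformally compact manifolds there is a sharp one, due to Chen, Lai and F.~Wang \cite{CLW} and, in the following generality, to X.~Wang and Z.~Wang.

\begin{theorem}[\cite{WW}]\label{ww}
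Let $(X^n,g_+)$, $n\geq4$, be asymptotically Poincar\'e--Einstein with $Ric\geq-(n-1)$. If the Yamabe invariant $Y(\Sigma)$ of its conformal infinity is nonnegative, then
\[
Q(\overline X,\Sigma,[\overline g])\geq2\sqrt{\tfrac{n-1}{n-2}\,Y(\Sigma)}.
\]
\end{theorem}

The paper \cite{WW} ends by asking how to estimate $Q$ on a compact manifold with $Ric\geq-(n-1)$ and $\Pi\geq1$, and by pointing to a conjecture of X.~Wang for the case $Ric\geq0$, $\Pi\geq1$. That conjecture \cite{Wa} concerns positive solutions of
\begin{equation}\label{pde}
\Delta u=0\ \text{ on }M,\qquad \frac{\partial u}{\partial\nu}+\lambda u=u^q\ \text{ on }\Sigma.
\end{equation}
It predicts that they are constant when $1<q\leq n/(n-2)$ and $0<\lambda\leq1/(q-1)$, apart from the standard bubbles on the ball. This would give
\begin{equation}\label{conj}
Q(M,\Sigma,[g])\geq2(n-1)|\Sigma|^{1/(n-1)},
\end{equation}
and hence the area bound $|\Sigma|\leq\omega_{n-1}$. Inequality (\ref{conj}) is the compact counterpart of Theorem \ref{ww}. Indeed, if the conformal infinity contains a metric with $Ric\geq n-2$, then Theorem \ref{ww} and Ilias's Sobolev inequality \cite{I} give exactly (\ref{conj}), with $|\Sigma|$ measured in that metric.

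The Liouville conjecture holds on the ball \cite{GL}, and parts of it are proved in \cite{GHW,Ca}. Its linearization is Escobar's conjecture $\sigma_1\geq1$ for the first Steklov eigenvalue, which was recently disproved \cite{SWW,GH}. Jiang and Sun \cite{JS} then gave counterexamples to Wang's conjecture.

A failure of the sharp constants leaves two questions. First, (\ref{conj}) is weaker than the Liouville statement, since $E_g$ retains the terms $R$ and $H-(n-1)$. Second, $\sigma_1>1/2$ always holds \cite{E2}, so one might expect all of these statements to survive with worse constants. We show that they do not, and we find the correct order of $Q$.

\begin{theorem}\label{counter}
For every $n\geq3$ there are metrics $g_i$ on the closed ball $\overline{\mathbb B^n}$ with $Ric>0$ and $\Pi=1$ such that
\[
|\Sigma|_{g_i}\to0,\qquad Q(\overline{\mathbb B^n},\Sigma,[g_i])\leq C_n|\Sigma|_{g_i}.
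\]
In particular, no inequality $Q\geq c|\Sigma|^\theta$ with $c>0$ and $\theta<1$ holds under the hypotheses of (\ref{conj}).
\end{theorem}

\begin{theorem}\label{main}
If $Ric\geq-(n-1)$, $\Pi\geq1$ and $\operatorname{diam}M\leq D$, then
\[
Q(M,\Sigma,[g])\geq c(n,D)\,|\Sigma|
\]
with $c(n,D)>0$. If $Ric\geq0$ and $\Pi\geq1$, the constant depends only on $n$.
\end{theorem}

The main step in Theorem \ref{main} is the following estimate.

\begin{theorem}\label{area}
If $Ric\geq-(n-1)$ and $\Pi\geq0$, then $|\Sigma\cap B_s(x)|\leq C_ns^{n-1}$ for all $x\in\Sigma$ and $s\leq1$.
\end{theorem}

\begin{remark}
Bru\`e, Naber and Semola \cite{BNS} proved such a bound, also for nonsmooth spaces, with a constant depending on a lower bound for $|B_1(x)|$. That dependence has to be removed here, because the manifolds that matter collapse. Theorem \ref{area} also gives $|\Sigma|\leq C_n$ when $Ric\geq n-1$ and $\Pi\geq0$. Under a sectional curvature bound the sharp result is due to Petrunin \cite{Pt}.
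\end{remark}

The failure extends below the critical exponent. Let $A_q(M,g)$ be the least constant $A$ in the inequality
\[
|\Sigma|^{\frac{q-1}{q+1}}\|u\|^2_{L^{q+1}(\Sigma)}\leq A\Big(\int_M|\nabla u|^2+\int_\Sigma u^2\Big),
\]
and set
\[
q_n=\frac{3-n+\sqrt{(n-1)(3n-5)}}{n-2}.
\]
Then $q_n<n/(n-2)$ for all $n\geq3$, and $q_n\leq1$ exactly when $n\geq10$. For example, $q_3=2\sqrt2$.

\begin{theorem}\label{sub}
\textup{(a)} Let $\max\{1,q_n\}<q\leq n/(n-2)$. Then $A_q$ is unbounded among metrics on $\overline{\mathbb B^n}$ with $Ric>0$ and $\Pi=1$. For every $\lambda>0$, one of these metrics carries a nonconstant positive solution of (\ref{pde}).

\textup{(b)} Let $3\leq n\leq9$, $1<q\leq41/40$ and $0<\lambda\leq1$. If $Ric\geq0$ and $\Pi\geq1$, then every positive solution of (\ref{pde}) is constant.
\end{theorem}

Thus Wang's Liouville statement holds for some pair $(q,\lambda)$ if and only if $n\leq9$. Part (b) is a Bochner computation of the kind used in \cite{GHW,Ca}, and we claim no novelty for it. We include it to show that the dimension in (a) is optimal.

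To prove Theorem \ref{area}, we consider the distance $r$ from a point of maximal depth $\delta$ in a ball, and its normal derivative $a=\partial r/\partial\nu$. Laplacian comparison becomes an inequality in divergence form on $\Sigma$, which bounds $\int1/(ra)$ by $C/\delta$. The integral $\int ra$ is bounded by the volume, hence by $C\delta$ times the area. The depth cancels in the Cauchy--Schwarz inequality.

The examples exploit the fact that a Ricci lower bound controls the volume of the cross sections of a cone, but not their shape. For Theorem \ref{counter} we use the slowly varying cones of Perelman \cite{Pe} and Colding--Naber \cite{CN} to turn a thick manifold with small boundary into a thin wedge at a very small scale. For Theorem \ref{sub} the thinning must happen quickly. We achieve this with a Cheeger deformation \cite{Ch} of varying strength, using small spheres to supply positive Ricci curvature as in \cite{We}.

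Section 2 treats the distance function along $\Sigma$. Theorems \ref{area} and \ref{main} are proved in Section 3, Theorem \ref{counter} in Section 4, and Theorem \ref{sub} in Section 5. Section 6 lists what remains open.

\section{Preliminaries}

We put $m=n-1$ throughout. In this section $Ric\geq-m$ and $\Pi\geq0$, and $t$ denotes the distance to $\Sigma$.

Near $\Sigma$ we have $D^2t\leq Ct\,g$, so $f=t\circ\gamma$ satisfies $f''\leq Cf$ along a geodesic $\gamma$. Hence a geodesic coming from the interior cannot reach $\Sigma$ tangentially. A shortest path from an interior point is therefore a geodesic that meets $\Sigma$ at most at its endpoint, and transversally there.

Consequently the usual proofs of the Bishop--Gromov inequality and of the segment inequality \cite{CC} apply on $M$. The latter gives, for balls of radius $s\leq D$,
\begin{equation}\label{poin}
\frac1{|B_s|}\int_{B_s}|u-u_{B_s}|\leq C(n,D)\,s\Big(\frac1{|B_{2s}|}\int_{B_{2s}}|\nabla u|^2\Big)^{1/2}.
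\end{equation}
We also use the Heintze--Karcher comparison \cite{HK}. The normal exponential map of $\Sigma$ has Jacobian at most $\cosh^mt$ up to the cut locus, and $\Delta t\leq-m$ weakly if $H\geq m$.

Fix an interior point $o$ and let $r=d(o,\cdot)$. At almost every point of $\Sigma$ define
\[
a=\sqrt{1-|\nabla_\Sigma r|^2}.
\]
This is the cosine of the angle between $\nu$ and the minimizing geodesic from $o$. By compactness it has a positive lower bound.

\begin{lemma}\label{dist}
For nonnegative Lipschitz functions $\varphi$ on $\Sigma$ and $\chi$ on $M$,
\begin{gather}
\int_\Sigma\varphi\Big(H+\frac{\Pi(\nabla_\Sigma r,\nabla_\Sigma r)}{a^2}\Big)\leq\int_\Sigma\frac{m\varphi\coth r+\langle\nabla_\Sigma\varphi,\nabla_\Sigma r\rangle}{a},\label{key}\\
\int_\Sigma\frac{a}{\sinh^mr}\leq\omega_m,\qquad\int_\Sigma\chi a\leq\int_M\big(|\nabla\chi|+m\chi\coth r\big).\label{flux}
\end{gather}
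If $Ric\geq0$, then $\coth r$ may be replaced by $1/r$.
\end{lemma}

\begin{proof}
Let $f$ be smooth near a point of $\Sigma$, with $|\nabla f|=1$. On $\Sigma$ write $\nabla f=T+b\nu$ with $T$ tangential, and assume $b>0$. From $D^2f(\nabla f,\cdot)=0$ we get $b^2D^2f(\nu,\nu)=D^2f(T,T)$. On $T\Sigma$ we have $D^2f=D^2_\Sigma f+b\Pi$. Therefore
\begin{equation}\label{id}
\mathcal Lf:=\operatorname{div}_\Sigma\frac{\nabla_\Sigma f}{\sqrt{1-|\nabla_\Sigma f|^2}}
=\frac{\Delta_\Sigma f}{b}+\frac{D_\Sigma^2f(T,T)}{b^3}
=\frac{\Delta f}{b}-H-\frac{\Pi(T,T)}{b^2}.
\end{equation}

Let $\gamma$ be a minimizing geodesic from $o$ to $x\in\Sigma$. For $0<\varepsilon<r(x)$, the point $x$ is not conjugate to $\gamma(\varepsilon)$. By transversality, $\varepsilon$ plus the length of the nearby geodesics from $\gamma(\varepsilon)$ defines a smooth function $f\geq r$ near $x$. It satisfies
\[
f(x)=r(x),\qquad|\nabla f|=1,\qquad\Delta f(x)\leq m\coth(r(x)-\varepsilon).
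\]
Taking $\gamma(\varepsilon)$ at a fixed small distance from $x$ shows that $r|_\Sigma$ is semiconcave. Next let $\varepsilon\to0$ and use the ellipticity of $\mathcal L$. At every point where $r|_\Sigma$ is twice differentiable, (\ref{id}) gives
\[
\mathcal Lr\leq\frac{m\coth r}{a}-H-\frac{\Pi(\nabla_\Sigma r,\nabla_\Sigma r)}{a^2}.
\]

Now mollify $r|_\Sigma$ in a chart. The mollifications $r_j$ have Hessians bounded above and gradients bounded away from $1$, so the functions $\mathcal Lr_j$ are uniformly bounded above. They converge to $\mathcal Lr$ almost everywhere. Integration by parts, Fatou's lemma and a partition of unity give (\ref{key}).

For (\ref{flux}), let $J$ be the volume density in polar coordinates at $o$. Consider the unit directions whose geodesics reach $\Sigma$ while still minimizing. The endpoint map sends this set onto $\Sigma$, with Jacobian $J/a$. Along these geodesics
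\[
J\leq\sinh^mr,\qquad\partial_r(\chi J)\leq(|\nabla\chi|+m\chi\coth r)J.
\]
Both inequalities now follow from the area formula.
\end{proof}

Our examples will first be built with totally geodesic boundary. The next lemma makes the boundary strictly convex.

\begin{lemma}\label{convex}
Suppose $\Sigma$ is totally geodesic. Let $\xi$ be a smooth function with $\xi=0$ and $\partial\xi/\partial\nu=-1$ on $\Sigma$, and let $\kappa>0$ satisfy
\begin{equation}\label{room}
Ric>2n\big(\kappa|D^2\xi|+\kappa^2|\nabla\xi|^2\big)g.
\end{equation}
Then $\widetilde g=\kappa^2e^{-2\kappa\xi}g$ has $Ric>0$ and $\Pi=1$.
\end{lemma}

\begin{proof}
The metric $e^{2f}g$ has Ricci tensor
\[
Ric-(n-2)(D^2f-df\otimes df)-\big(\Delta f+(n-2)|\nabla f|^2\big)g
\]
and principal curvatures $e^{-f}\partial f/\partial\nu$. Take $f=\log\kappa-\kappa\xi$.
\end{proof}

\section{Estimates on the Boundary Area and the Yamabe Quotient}

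\begin{proof}[Proof of Theorem \ref{area}]
Let $\Theta$ be the supremum of $s^{-m}|\Sigma\cap B_s(x)|$ over $x\in\Sigma$ and $s\leq1$. It is finite because $M$ is compact and smooth. All constants in this proof depend only on $n$.

Fix $x$ and $s$, and write $B_s=B_s(x)$. Let $o$ maximize $t$ on $\overline B_{2s}$, and put $\delta=t(o)\in(0,2s]$. Then $r\geq\delta$ on $\Sigma$ and $r<3s$ on $B_s$. Apply (\ref{key}) to
\[
\varphi=\Big(\frac{\sinh^m3s}{\sinh^mr}-1\Big)_+.
\]
On $\{r<3s\}$ we have $d\varphi/dr=-m(\varphi+1)\coth r$, and the left side of (\ref{key}) is nonnegative. Together with (\ref{flux}) this gives
\begin{equation}\label{a1}
\int_{\Sigma\cap\{r<3s\}}\frac{\coth r}{a}\leq\sinh^m3s\int_\Sigma\frac{a\coth r}{\sinh^mr}\leq\frac{Cs^m}{\delta}.
\end{equation}

Next take $\chi$ in (\ref{flux}) to be $r$ times a cutoff that equals $1$ on $B_s$, vanishes outside $B_{2s}$, and has gradient at most $1/s$. Every point of $B_{2s}$ has $t\leq\delta$ and has a nearest boundary point in $B_{4s}$. By the Heintze--Karcher comparison,
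\begin{equation}\label{a2}
\int_{\Sigma\cap B_s}ra\leq C|B_{2s}|\leq C\delta\,|\Sigma\cap B_{4s}|\leq C\delta\,\Theta s^m.
\end{equation}
In the last step we used Bishop--Gromov to cover $\Sigma\cap B_{4s}$ by a bounded number of balls of radius $s$ centered on $\Sigma$.

Since $1/r\leq\coth r$, the estimates (\ref{a1}) and (\ref{a2}) yield
\[
|\Sigma\cap B_s|^2\leq\int_{\Sigma\cap B_s}\frac1{ra}\int_{\Sigma\cap B_s}ra\leq C\Theta s^{2m}.
\]
Taking the supremum gives $\Theta^2\leq C\Theta$.
\end{proof}

In the rest of this section we assume the hypotheses of Theorem \ref{main}. Constants may depend on $n$ and $D$, and $D_0=\operatorname{diam}M$.

\begin{lemma}\label{vol}
We have $|M|\geq cD_0^2|\Sigma|$. If $Ric\geq0$, then $D_0\leq C_n$.
\end{lemma}

\begin{proof}
Take two interior points at distance at least $D_0/2$. By the triangle inequality, one of them, say $o$, satisfies $\int_\Sigma r\geq D_0|\Sigma|/4$.

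Since $\Pi\geq1$, the bracket on the left of (\ref{key}) is at least $a^{-2}$. The choice $\varphi=r^2$ gives $\int_\Sigma r^2/a^2\leq C\int_\Sigma r/a$. Hence $\int_\Sigma r/a\leq C|\Sigma|$ by Cauchy--Schwarz. The choice $\chi=r$ in (\ref{flux}) gives $\int_\Sigma ra\leq C|M|$. Thus
\[
\frac{D_0^2|\Sigma|^2}{16}\leq\int_\Sigma\frac ra\int_\Sigma ra\leq C|\Sigma||M|.
\]
If $Ric\geq0$, these constants depend only on $n$. Also $\Delta t\leq-m$ implies $m|M|\leq|\Sigma|$, so $D_0\leq C_n$.
\end{proof}

By Lemma \ref{vol}, Bishop--Gromov and Theorem \ref{area}, balls centered on $\Sigma$ satisfy
\begin{equation}\label{balls}
|B_s|\geq vs^n\quad(s\leq2D_0),\qquad|\Sigma\cap B_s|\leq Cs^m\quad(s>0),\qquad\text{where }v=c|\Sigma|.
\end{equation}
The passage from (\ref{balls}) to a trace inequality is standard (see \cite{HaK}). We give it because the dependence on $v$ matters.

\begin{lemma}\label{trace}
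With $p=2m/(m-1)$,
\[
\|u\|^2_{L^p(\Sigma)}\leq\frac{C}{|\Sigma|}\Big(\int_M|\nabla u|^2+\int_\Sigma u^2\Big).
\]
\end{lemma}

\begin{proof}
Let $u$ be Lipschitz, let $u_M$ be its mean, and put $I=\int_M|\nabla u|^2$. For $x\in\Sigma$ set
\[
G(x)=\sup_{s>0}s^{-m}\int_{B_s(x)}|\nabla u|^2.
\]
Vitali's covering lemma and (\ref{balls}) give $|\{G>\tau\}|\leq CI/\tau$. Summing (\ref{poin}) over the radii $s_j=2^{-j}D_0$, we find
\[
|u(x)-u_M|\leq\frac C{\sqrt v}\sum_j\min\big\{s_jG(x),\,s_j^{1-m}I\big\}^{1/2}\leq\frac C{\sqrt v}\,I^{1/(2m)}G(x)^{1/p}.
\]
Hence
\[
\tau^p\,|\Sigma\cap\{|u-u_M|\geq\tau\}|\leq C(I/v)^{p/2}\qquad\text{for all }\tau>0.
\]

Suppose that $u\geq0$ vanishes on at least half of $\Sigma$. The case $\tau=u_M$ bounds $u_M^p|\Sigma|$, so the same estimate holds with $u$ in place of $u-u_M$. Apply it to the truncations $\min\{(u-2^j)_+,2^j\}$ and sum over $j\in\mathbb Z$. Since $p\geq2$, this gives $\|u\|_{L^p(\Sigma)}^2\leq CI/v$.

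For general $u$, apply this to $(u-b)_\pm$, where $b$ is a median of $u|_\Sigma$. As $b^2|\Sigma|\leq2\int_\Sigma u^2$, we obtain
\[
\|u\|^2_{L^p(\Sigma)}\leq\frac{CI}{v}+C|\Sigma|^{-1/m}\int_\Sigma u^2.
\]
The lemma follows because $v=c|\Sigma|$ and $|\Sigma|\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell=(n-2)/2$ and $\Lambda=\ell(m-\ell)=n(n-2)/4$, and let
\[
F(u)=\int_M|\nabla u|^2+\ell\int_\Sigma u^2.
\]
From $R\geq-nm$ and $H\geq m$ we get
\[
\frac{n-2}{4m}E_g(u)\geq F(u)-\Lambda\int_Mu^2.
\]
Let $\psi(t)=\ell-\ell e^{n(t-D)}$, which lies in $[0,\ell]$ on $M$. Integrating the divergence of $-\psi(t)u^2\nabla t$ and using $\Delta t\leq-m$, we obtain
\[
F(u)\geq\int_M\big(m\psi-\psi^2-\psi'\big)u^2\geq\big(\Lambda+\ell e^{-nD}\big)\int_Mu^2.
\]
Thus $E_g(u)\geq cF(u)$, and Lemma \ref{trace} gives $Q\geq c|\Sigma|$. When $Ric\geq0$, Lemma \ref{vol} allows us to take $D=C_n$.
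\end{proof}

\section{Counterexamples at the Critical Exponent}

We prove Theorem \ref{counter}. Given a small $v>0$, we construct a metric with $|\Sigma|\asymp v$ and $Q\leq Cv$. In this section $c$, $C$ and the constants in $\asymp$ depend only on $n$, while $C_v$ may depend on $v$.

\medskip\noindent\emph{Step 1. The cross sections.}
For $1\leq j\leq m-1$ and $\tau\geq0$, consider the smooth metric on $\mathbb S^m$
\[
h_{j,\tau}=d\phi^2+\cos^2\phi\,g_{\mathbb S^{m-1-j}}+f^2g_{\mathbb S^j},\qquad f=\frac{\sin\phi}{(1+\tau\sin^2\phi)^{1/4}},\qquad0\leq\phi\leq\frac\pi2.
\]
With $x=\tau\sin^2\phi/(1+\tau\sin^2\phi)$, we have
\begin{equation}\label{f}
\frac{f'}f=\Big(1-\frac x2\Big)\cot\phi,\qquad-\frac{f''}f=1-\frac x2+\frac{x(6-5x)}4\cot^2\phi.
\end{equation}
The curvature operator is diagonal, and its eigenvalues are among
\[
1,\qquad-\frac{f''}f,\qquad\frac{f'}f\tan\phi,\qquad\frac{1-f'^2}{f^2}.
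\]
The last occurs only when $j\geq2$, and it is at least $1$ because $f\leq\sin\phi$ and $0\leq f'\leq\cos\phi$. So all eigenvalues are at least $1/2$. The volume of $h_{j,\tau}$ decreases in $\tau$ and is $\asymp(1+\tau)^{-j/4}$.

Let $z_0,\dots,z_m$ be the coordinates on $\mathbb S^m$. We use two families that are invariant under the reflection $z_0\mapsto-z_0$:
\begin{itemize}
\item the \emph{thick} family, with $j=m-1$ and $\cos\phi=|z_0|$;
\item the \emph{thin} family, with $j=1$ and $\sin^2\phi=z_0^2+z_1^2$.
\end{itemize}
Both start from the round metric at $\tau=0$. Follow each until its volume equals $v$, and replace every metric $h$ along the way by $\frac14(v/\operatorname{Vol}h)^{2/m}h$. The resulting metrics all have the same volume and satisfy $Ric\geq2(m-1)$. Call the two endpoints $h_{\rm thick}$ and $h_{\rm thin}$. The common starting point $h_{\rm round}$ is round, of some radius $1/\Lambda\leq1/2$.

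Join these into a smooth path $h_s$, $0\leq s\leq1$, running
\[
h_{\rm round}\ \longrightarrow\ h_{\rm thin}\ \longrightarrow\ h_{\rm round}\ \longrightarrow\ h_{\rm thick}
\]
and stationary on an interval at each of the four stages.

By Moser's argument we may pull back by an isotopy, ending at the identity, so that the volume form of $h_s$ is independent of $s$. The isotopy is generated by $\nabla u_s$, where $\Delta_{h_s}u_s=-\frac12\operatorname{tr}_{h_s}\partial_sh_s$. It therefore commutes with the reflection and is stationary where the path is.

\medskip\noindent\emph{Step 2. A slowly varying cone.}
This step follows \cite{CN}. For large $T$, put $b=T^{-3/2}$ and
\[
g=dr^2+y(r)^2h_{(\log r)/T},\qquad y=r^{1-b},\qquad1\leq r\leq r_2:=e^T.
\]
As $T\to\infty$, both $y/r$ and $y'$ tend to $1$ uniformly.

The slices have shape operator $S=(y'/y)\mathrm{Id}+B$, where $B$ is trace free and
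\[
r|B|+r^2|\partial_rB|+r^2|\operatorname{div}B|\leq C_v/T.
\]
The radial, mixed and tangential parts of the Ricci tensor are
\[
-m\frac{y''}y-|B|^2,\qquad\operatorname{div}B,\qquad Ric_{\rm slice}-\partial_rS-(\operatorname{tr}S)S.
\]
Multiply them by $r^2$ and take $T$ large. The first is then at least $T^{-3/2}$, the second has norm at most $C_v/T$, and the third is at least $m-1-o(1)\geq1/2$. Since $T^{-2}=o(T^{-3/2})$, we have $Ric>0$. Fix such a $T$.

\medskip\noindent\emph{Step 3. Closing up.}
Use the cross section $h_0$ for $r\leq1$ and $h_1=h_{\rm thick}$ for $r\geq r_2$. A warped product $dr^2+y^2h$ with $y''\leq0$ and $Ric_h\geq(m-1)y'^2$ satisfies
\begin{equation}\label{warp}
Ric\geq-y''/y.
\end{equation}
Extend $y$ to the left, with $y''<0$, until it vanishes at some $r_0\in(0,1)$. Arrange that near $r_0$ it has the form $\Lambda\rho\sin((r-r_0)/\rho)$ for a small constant $\rho$. This closes the metric smoothly, with $Ric>0$. Extend $y$ to the right so that $y''<0$ for $r<r_2+2$ and $y'$ is a constant in $[1/4,1]$ afterwards.

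Choose a smooth $\psi$ with $\psi=0$ for $r\leq r_2$, $0\leq\psi''\leq1$, and $\psi''=1$ for $r\geq r_2+1$. Replace $y$ by $y-\varepsilon\psi$, with $\varepsilon>0$ small. The new function is quadratic for $r\geq r_2+2$. It attains its maximum, which is $\asymp1/\varepsilon$, at a point $r_3\asymp1/\varepsilon$. Doubling across $r=r_3$ gives a smooth metric $g$ on $\mathbb S^n$.

Let $M$ be the half $\{z_0\geq0\}$. It is a ball. Its boundary is the fixed set of an isometry and so is totally geodesic.

\medskip\noindent\emph{Step 4. Convexity.}
Where the cross section is $h_{\rm thick}$, let $\xi=yz_0/2$. This function meets the boundary conditions of Lemma \ref{convex}. Extend it from $\{r\geq r_2\}$ smoothly over the rest of $M$, keeping those conditions and independently of $\varepsilon$.

By (\ref{f}), the gradient and Hessian of $z_0$ with respect to $h_{\rm thick}$ are bounded independently of $v$. Hence for $r\geq r_2$,
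\[
|\nabla\xi|\leq C,\qquad|D^2\xi|\leq C(|y''|+1/y).
\]
Put $\kappa=c_0\varepsilon$. For $r_2+1\leq r\leq r_3$ we have $|y''|\geq\varepsilon$ and $\varepsilon y\leq C$, so
\[
\kappa|D^2\xi|+\kappa^2|\nabla\xi|^2\leq Cc_0|y''|/y.
\]
By (\ref{warp}), condition (\ref{room}) holds there for a small $c_0=c_0(n)$. On $\{r\leq r_2+1\}$ the Ricci curvature has a positive lower bound independent of $\varepsilon$, so (\ref{room}) holds there once $\varepsilon$ is small.

Lemma \ref{convex} now gives a metric $\widetilde g\in[g]$ with $Ric>0$ and $\Pi=1$. The equator of $h_{\rm thick}$ has volume $\asymp v$. For small $\varepsilon$ it follows that
\[
|\Sigma|_{\widetilde g}=\kappa^m|\Sigma|_g\asymp v.
\]

\medskip\noindent\emph{Step 5. The test function.}
Since $T$ is large, there is an interval $[r_1,2r_1]$ on which $g$ is isometric to $dr^2+y^2h_{\rm thin}$ with $y\asymp r$. Let $u$ be a fixed bump function of $(r/r_1,\phi)$, supported in $(1,2)\times(\pi/4,\pi/3)$.

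Because $j=1$, formula (\ref{f}) gives $|R|\leq Cr_1^{-2}$ on the support. Also $f\leq Cv$, so the support has volume at most $Cvr_1^n$. The metric induced on $\Sigma$ in this region is $dr^2+\frac14y^2g_{\mathbb S^{m-1}}$, which does not involve $f$. As $H=0$,
\[
E_g(u)\leq Cvr_1^{n-2},\qquad\|u\|^2_{L^{2m/(m-1)}(\Sigma)}\geq cr_1^{n-2}.
\]
Therefore $Q(M,\Sigma,[\widetilde g])=Q(M,\Sigma,[g])\leq Cv$. This proves Theorem \ref{counter}.\qed

\section{Subcritical Exponents and Dimension Ten}

\begin{proof}[Proof of Theorem \ref{sub}(a)]
Put $k=n-2$ and $\mu=(q-1)/(q+1)$. Here $c$, $C$ and the constants in $\asymp$ depend only on $n$ and $q$.

\medskip\noindent\emph{Step 1. The exponents.}
The set
\[
U=\{(\alpha,\beta):\ \alpha<2,\ \ 0<\beta<1,\ \ \alpha(1-\alpha)+k\beta(1-\beta)>0\}
\]
is open and convex, and it contains $(0,1/2)$. We claim that it contains a point with
\begin{equation}\label{exp}
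\alpha_0+\mu(1+k\beta_0)>2.
\end{equation}
If $n\geq10$, take $\beta_0=1/2$ and $\alpha_0$ close to $2$.

Suppose $n\leq9$. The maximum of $\alpha+\mu(1+k\beta)$ on the ellipse $(\alpha-\frac12)^2+k(\beta-\frac12)^2\leq\frac m4$ is
\[
\tfrac12\Big(1+n\mu+\sqrt{m(1+k\mu^2)}\Big).
\]
It is attained at a point with $\alpha<2$ and $\frac12<\beta<1$, which lies in $\overline U$. This maximum increases with $\mu$. It equals $2$ when
\[
(n-2)q^2+2(n-3)q-2(n+1)=0,
\]
that is, when $q=q_n$. The claim follows.

\medskip\noindent\emph{Step 2. The profiles.}
Fix a large $T$ and let $\delta>0$ be small. We define positive functions $Y$ and $Z$ of $s\in(0,2)$, symmetric about $s=1$.

On $[e^{-1},2-e^{-1}]$ take $Z=1$. There take for $Y$ a fixed function with $Y_{ss}<0$ that equals $\sqrt s$ on $[e^{-1},1/2]$. For $s\leq e^{-1}$ we prescribe
\[
(\alpha,\beta)=(sZ_s/Z,\ sY_s/Y)
\]
as a function of $\log s$. It equals $(\alpha_0,\beta_0)$ on $[\log\delta,-T-1]$. It equals $(0,1/2)$ near $-1$ and on $(-\infty,\log\delta-T]$. In between it moves along the segment joining these two points, with speed $O(1/T)$.

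We have $-s^2Y_{ss}/Y=\beta(1-\beta)-s\beta_s$, and similarly for $Z$. So $T$ can be chosen independently of $\delta$ such that, on $(0,1]$,
\begin{equation}\label{prof}
-\frac{Y_{ss}}Y\geq\frac c{s^2},\qquad-k\frac{Y_{ss}}Y-\frac{Z_{ss}}Z\geq\frac c{s^2},\qquad cs^2\leq Y\leq C,\qquad cs^2\leq Z.
\end{equation}
On $[\delta,2\delta]$ we have $Y\asymp\delta^{\beta_0}$ and $Z\asymp\delta^{\alpha_0}$. Finally, choose $s_0=s_0(\delta)$ so that on $(0,2s_0]$ the function $Z$ is constant and $Y=A\sqrt s\leq Z$, with $A=A(\delta)$.

\medskip\noindent\emph{Step 3. The metric.}
Let $\eta>0$ be small depending on $\delta$, and put $y=\eta Y$ and $N=\eta Z$. The hypersurface
\[
\{(s,z)\in[0,2]\times\mathbb R^n:\ |z|=y(s)\}
\]
is a smooth sphere. Write $(z_0,z_1)=(\rho\sin\theta,\rho\cos\theta)$. The induced metric is then $h+\rho^2d\theta^2$, where $h=dr^2+y^2g_{\mathbb S^k_+}$ and $r$ is arclength along the meridians. Define
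\[
g=h+w^2d\theta^2,\qquad w^{-2}=\rho^{-2}+N^{-2}.
\]
This metric is smooth, since it differs from the induced one by $-(z_1dz_0-z_0dz_1)^2/(\rho^2+N^2)$.

The half $M=\{z_0\geq0\}$ is a ball with totally geodesic boundary. The smooth function $\xi=w\sin\theta=z_0w/\rho$ satisfies the boundary conditions of Lemma \ref{convex}.

Let primes denote $d/dr$, and put
\[
K=-\frac{y''}y,\qquad L=\frac{1-y'^2}{y^2},\qquad x=\frac{\rho^2}{\rho^2+N^2},\qquad\omega=d\log\frac\rho N.
\]
With respect to $h$, the radial and spherical eigenvalues of $Ric_h$, $D^2\rho/\rho$ and $D^2N/N$ are, respectively,
\[
\big(kK,\ K+(k-1)L\big),\qquad(-K,\,-L),\qquad\Big(\frac{N''}N,\ \frac{y'N'}{yN}\Big).
\]
Differentiating the definition of $w$ twice gives
\begin{equation}\label{hess}
\frac{D^2w}w=(1-x)\frac{D^2\rho}\rho+x\frac{D^2N}N-3x(1-x)\,\omega\otimes\omega.
\end{equation}
The Ricci tensor of $g$ is $Ric_h-D^2w/w$ on the base and $-\Delta_hw/w$ along the circle, with no mixed terms. The last term of (\ref{hess}) contributes with a favorable sign to both. Hence $Ric_g$ is bounded below by the diagonal tensor with radial, spherical and circle entries
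\begin{equation}\label{ric}
\begin{gathered}
(1-x)(k+1)K+x\Big(kK-\frac{N''}N\Big),\qquad K+(k-x)L-x\frac{y'N'}{yN},\\
(1-x)(K+kL)-x\Big(\frac{N''}N+k\frac{y'N'}{yN}\Big).
\end{gathered}
\end{equation}

The Hessian of $\xi$ is $\sin\theta\,D^2w$ on the base and $\sin\theta\,(|\nabla w|^2-1)/w$ along the circle, again with no mixed terms. We have
\[
\nabla w=(1-x)^{3/2}\nabla\rho+x^{3/2}\nabla N,\qquad|\nabla\rho|^2=1-L\rho^2,
\]
together with $x=w^2/N^2$, $1-x=w^2/\rho^2$ and $wL\leq\sqrt L$. For small $\eta$ we also have $|N'|\leq1$. These facts and (\ref{hess}) give $|\nabla\xi|\leq C$ and
\begin{equation}\label{xi}
|D^2\xi|\leq C\Big(\sqrt L+\frac1N\Big)+Cw\Big(K+\frac{|N''|}N+\frac{|y'N'|}{yN}+\frac{N'^2}{N^2}\Big).
\end{equation}

\medskip\noindent\emph{Step 4. Convexity.}
By symmetry it suffices to consider $s\leq1$. Fix $\delta$ and let $\eta\to0$.

On $[s_0,1]$ we have, uniformly,
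\[
K\to-Y_{ss}/Y,\qquad N''/N\to Z_{ss}/Z,\qquad\eta^2L\to Y^{-2}.
\]
The quotients $y'/y$ and $N'/N$ stay bounded, and $1-x\geq Z^2/(Y^2+Z^2)$. So the last two entries of (\ref{ric}) tend to $+\infty$, while the first is at least $c/s^2$ by (\ref{prof}). The second term on the right of (\ref{xi}) tends to $0$. Thus for small $\eta$,
\begin{equation}\label{zone}
Ric\geq\frac c{s^2},\qquad|D^2\xi|\leq\frac C{\eta s^2}.
\end{equation}

On $[0,s_0]$ the function $N$ is constant and $x\leq1/2$, so (\ref{ric}) gives $Ric\geq K/2$. Put $\bar s=s+\eta^2A^2/4$, which is at most $2s_0$ for small $\eta$. The paraboloid $y=\eta A\sqrt s$ has
\[
K=\frac1{4\bar s^2}\ \leq\ L=\frac1{\eta^2Y(\bar s)^2}.
\]
By (\ref{prof}) and (\ref{xi}), the bounds (\ref{zone}) hold here with $\bar s$ in place of $s$.

Hence (\ref{room}) holds with $\kappa=c_0\eta$, where $c_0$ does not depend on $\delta$. Lemma \ref{convex} gives a metric $\widetilde g$ with $Ric>0$ and $\Pi=1$, and $\widetilde g\asymp\kappa^2g$.

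\medskip\noindent\emph{Step 5. The test function.}
Let $u\geq0$ be a fixed bump function of $s/\delta$, supported in $(1,2)$. With respect to $g$ we have $|\Sigma|\asymp\eta^k$. The support of $u$ has boundary area $\asymp\eta^k\delta^{1+k\beta_0}$. Since $w\leq N$, its volume is at most $C\eta^{k+1}\delta^{1+k\beta_0+\alpha_0}$. With respect to $\widetilde g$ we therefore have
\[
\frac1{|\Sigma|}\int_\Sigma u^{q+1}\asymp\frac1{|\Sigma|}\int_\Sigma u^2\asymp\delta^{1+k\beta_0},\qquad\frac1{|\Sigma|}\int_M|\nabla u|^2\leq C\delta^{1+k\beta_0+\alpha_0-2}.
\]
As $\alpha_0<2$, it follows that
\[
A_q(M,\widetilde g)\geq c\,\delta^{\,2-\alpha_0-\mu(1+k\beta_0)}.
\]
By (\ref{exp}), this tends to infinity as $\delta\to0$.

Given $\lambda>0$, choose $\delta$ so that $A_q>\max\{1,1/\lambda\}$. Then the infimum of
\[
\Big(\int_M|\nabla u|^2+\lambda\int_\Sigma u^2\Big)\Big/\|u\|^2_{L^{q+1}(\Sigma)}
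\]
is smaller than the value $\lambda|\Sigma|^\mu$ taken on constants. For $q<n/(n-2)$ the infimum is attained, by compactness of the trace embedding. For $q=n/(n-2)$ it is attained whenever it lies below the sharp trace constant of the half-space \cite{Cr}. This is the case for small $\eta$, because $|\Sigma|_{\widetilde g}\to0$. A multiple of a nonnegative minimizer is a nonconstant positive solution of (\ref{pde}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}(b)]
Put $b=6/7$ and $\gamma=2q-b$, and consider the vector field
\[
V=u^{-\gamma}\big(D^2u(\nabla u,\cdot)-b\,u^{-1}|\nabla u|^2\nabla u\big).
\]
By the Bochner formula and $Ric\geq0$,
\[
u^\gamma\operatorname{div}V\geq|D^2u|^2-(\gamma+2b)\frac{D^2u(\nabla u,\nabla u)}u+b(\gamma+1)\frac{|\nabla u|^4}{u^2}.
\]
Since $u$ is harmonic, $|D^2u|^2\geq\frac nmD^2u(e,e)^2$ for every unit vector $e$. So $\operatorname{div}V\geq0$ provided that
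\[
(2q+b)^2\leq\frac{4n}m\,b\,(2q-b+1).
\]
For $n\leq9$ we have $4n/m\geq9/2$. The condition then follows from $4(q-1)^2+\frac{26}7(q-1)\leq\frac5{49}$, which holds for $q\leq41/40$.

On $\Sigma$ put $z=\partial u/\partial\nu=u^q-\lambda u$. Then
\[
D^2u(\nabla u,\nu)=-z\Delta_\Sigma u-Hz^2+\langle\nabla_\Sigma z,\nabla_\Sigma u\rangle-\Pi(\nabla_\Sigma u,\nabla_\Sigma u).
\]
Integrate by parts on $\Sigma$, and use $\gamma+b=2q$ and $z/u\geq-\lambda$. This gives
\[
0\leq\int_\Sigma\langle V,\nu\rangle\leq-\int_\Sigma u^{-\gamma}\Big[(m-b\lambda)z^2+\big(1-2\lambda(q-1)\big)|\nabla_\Sigma u|^2\Big].
\]
Both coefficients in the bracket are positive. Hence $z=0$ and $u$ is constant.
\end{proof}

\section{Some Discussions on Sharp Constants}

Theorems \ref{counter} and \ref{main} determine the optimal power of the area in a lower bound for $Q$, but not the optimal constant. They do not decide the area conjecture $|\Sigma|\leq\omega_{n-1}$ of \cite{Wa}, since all our examples have small boundary. They do show that it cannot be reached through (\ref{conj}). One may ask instead whether
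\[
\frac{Q(M,\Sigma,[g])}{Q(\overline{\mathbb B^n},\mathbb S^{n-1})}\geq\frac{|\Sigma|}{\omega_{n-1}}
\]
whenever $Ric\geq0$ and $\Pi\geq1$. This inequality has the correct order, and it would still imply the area conjecture.

Two further points are left open. For $3\leq n\leq9$, we do not know whether $A_q$ is uniformly bounded for every $q<q_n$. For $Ric\geq-(n-1)$, the constant in Theorem \ref{main} deteriorates as the diameter grows, so Theorem \ref{ww} does not follow from it by exhaustion.

\end{document}
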